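\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\bbA}{\mathbb A}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\calT}{\mathcal T}
\newcommand{\calB}{\mathcal B}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Gr\"obner geometry of flagged marked shifted tableaux and type C Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

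\begin{abstract}
Matsumura wrote the type C double Schubert polynomial of a vexillary signed permutation as a sum over flagged marked shifted tableaux. We prove that this formula holds at the level of schemes. To every signed permutation $w$ we attach an affine variety whose multidegree is the double Schubert polynomial of $w$. For vexillary $w$ the variety is cut out by minors, and its lexicographic initial ideal is the Stanley--Reisner ideal of a vertex decomposable complex whose facets are the tableaux. For arbitrary $w$ we find the components of the initial scheme with their multiplicities, and we show that reducedness fails in general. As an application, we obtain a tableau formula for the Hilbert series in the vexillary case.
\end{abstract}

\section{Introduction}

The double Schubert polynomials $\frakC_w(x;z|b)$ of Ikeda--Mihalcea--Naruse \cite{IMN} refine the type C polynomials of Billey--Haiman \cite{BH} and represent equivariant Schubert classes of symplectic flag varieties. For the vexillary signed permutations of Anderson--Fulton \cite{AF1,AF2}, Matsumura \cite{Ma} proved that $\frakC_w$ is a sum of products of linear forms, indexed by flagged marked shifted tableaux. His theorem extends Ivanov's formula for factorial $Q$-functions \cite{Iv}. In this paper we lift it from an identity of polynomials to a flat degeneration of a variety, in which each tableau becomes a component. We then extend the degeneration to all signed permutations.

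The model is the following development in type A. Knutson--Miller \cite{KM1} realized double Schubert polynomials as multidegrees of matrix Schubert varieties. Knutson--Miller--Yong \cite{KMY} showed that the vexillary varieties degenerate to reduced unions of coordinate subspaces indexed by flagged tableaux. For other permutations such degenerations have multiplicities, which were conjectured by Hamaker--Pechenik--Weigandt \cite{HPW} and determined by Klein--Weigandt \cite{KW}.

We now state the results. Fix integers $N,n\geq1$ and $m\geq 0$, set $x_k=0$ for $k>N$, and write $\bar j=-j$. Let $R$ be the polynomial ring over a field in the variables
\[
a_{kj}\ \ (1\leq k\leq N,\ |j|\leq n),\qquad c_{kj}\ \ (1\leq k\leq m,\ 0<|j|\leq n).
\]
We grade it by
\[
\deg a_{k0}=2x_k,\qquad \deg a_{k,\pm j}=x_k\pm b_j,\qquad \deg c_{k,\pm j}=z_k\pm b_j\qquad(j>0).
\]
Within each of the two families, the variables increase with the lexicographic order of $(k,j)$, and every $a$ is smaller than every $c$. Initial ideals are taken for the resulting lexicographic monomial order. Define a symmetric $N\times N$ matrix $S$ and columns $P_j$, $Z_k$ by
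\[
S_{kk}=a_{k0},\quad S_{lk}=\sum_{j=1}^n a_{lj}a_{k\bar j}\ \ (l<k),\quad P_j=(a_{1j},\dots,a_{Nj})^{\mathsf T},\quad Z_k=\sum_{j=1}^n c_{k\bar j}P_j .
\]

Let $\lambda=(\lambda_1>\dots>\lambda_r>0)$ be a strict partition, let $f=(f_1,\dots,f_r)$, and put $g_i=\lambda_i-f_i-1$. We call $(\lambda,f)$ \emph{admissible} if $f$ and $g$ are both weakly decreasing and nonnegative. Every vexillary signed permutation is given by an admissible pair (\S\ref{secvex}). Let $I_{\lambda,f}\subset R$ be generated by the minors of size $N-i+1$ of
\begin{equation}\label{eqmatrix}
\big[\,S\ \big|\ P_1\cdots P_{g_i}\ \big|\ Z_1\cdots Z_{f_i}\,\big]\qquad(1\leq i\leq r).
\end{equation}
Here and below, minors of nonpositive size generate the unit ideal.

Order the unmarked, primed and circled letters by $1'<1<\dots<N'<N<1^\circ<2^\circ<\cdots$. Let $\calT(\lambda,f)$ be the set of fillings of the shifted diagram of $\lambda$ such that
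\begin{enumerate}
\item rows and columns increase weakly;
\item no column repeats an unmarked letter, and no row repeats a primed or circled letter;
\item row $i$ contains no $k^\circ$ with $k>f_i$;
\item the main diagonal contains no primed letter.
\end{enumerate}
The \emph{diagonal} of a box is its column index minus its row index. To an entry $e$ on diagonal $d$ we attach the variable
\[
y(e)=a_{kd}\ \text{ if }e=k,\qquad y(e)=a_{k\bar d}\ \text{ if }e=k',\qquad y(e)=c_{k,\overline{d-k+1}}\ \text{ if }e=k^\circ,
\]
and we put $Y(T)=\{y(e):e\in T\}$.

Matsumura's tableaux are those satisfying (1)--(3). In them an entry $k$ on the main diagonal may be primed or not at will, and the two weights add up to $2x_k$. Off the main diagonal his weights are the degrees of the $y(e)$. His main theorem therefore reads
\begin{equation}\label{eqMa}
\frakC_w(x;z|b)=\sum_{T\in\calT(\lambda,f)}\ \prod_{e\in T}\deg y(e).
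\end{equation}

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thmA} and Corollary \ref{corA}).
{\it Let $w$ be vexillary, given by the admissible pair $(\lambda,f)$, and let $N\geq r$, $m\geq f_1$, $n\geq\lambda_1$. Over any field,
\[
\init(I_{\lambda,f})=\bigcap_{T\in\calT(\lambda,f)}\langle Y(T)\rangle .
\]
This is the Stanley--Reisner ideal of a vertex decomposable complex, and $R/I_{\lambda,f}$ is reduced and Cohen--Macaulay. Over $\CC$, and for $n\geq N+m+\ell(w)$, the ideal $I_{\lambda,f}$ is prime and has multidegree $\frakC_w(x;z|b)$.}
\medskip

Taking multidegrees gives \eqref{eqMa}, which our proof does not use.

In \S\ref{secall} we define a variety $\calX_w\subset\operatorname{Spec}R$, with ideal $I_w$, for every signed permutation $w$. In the vexillary case $I_w=I_{\lambda,f}$. The role of the circled entries is then taken by \emph{transition chains} $\gamma$ (Definition \ref{defchain}). Each chain records a set $Y(\gamma)$ of $c$-variables and ends at a strict partition $\lambda(\gamma)$. We write $[J]$ for the top-dimensional cycle of an ideal $J$.

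\medskip
\noindent{\bf Theorem B} (Theorem \ref{thmB}).
{\it Let $w$ be any signed permutation with no descent after position $m$, and let $n\geq N+m+\ell(w)$. Over $\CC$, the multidegree of $\calX_w$ is $\frakC_w(x;z|b)$, and
\[
[\init(I_w)]=\sum_{\gamma}\ \sum_{T\in\calT(\lambda(\gamma),0)}\big[\langle Y(\gamma)\cup Y(T)\rangle\big],
\]
where $\gamma$ runs over the transition chains of $w$.}
\medskip

One might hope that this degeneration is always reduced. That is false. The coefficients in the Schur $Q$-expansion of the type C Stanley function of $w$ occur among the multiplicities (Corollary \ref{cormult}), and there is a double component for $w=\bar1\,3\,2$.

A reduced degeneration determines the Hilbert series as well as the multidegree. Write $[y]=e^{\deg y}$ for the character of a variable $y$. For $T\in\calT(\lambda,f)$, let $\Up(T)$ be the set of pairs (box, letter) such that the letter exceeds the entry of the box and can replace it without leaving $\calT(\lambda,f)$. A \emph{set-valued tableau} puts a nonempty set of letters in each box, so that every choice of one letter per box lies in $\calT(\lambda,f)$.

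\medskip
\noindent{\bf Theorem C} (Theorem \ref{thmC}).
{\it For $(\lambda,f)$ as in Theorem A, the $K$-polynomial of $R/I_{\lambda,f}$ is
\[
\sum_{T\in\calT(\lambda,f)}\ \prod_{e\in T}\big(1-[y(e)]\big)\prod_{e\in\Up(T)}[y(e)]
\;=\;\sum_{T\text{ set-valued}}(-1)^{|T|-|\lambda|}\prod_{e\in T}\big(1-[y(e)]\big),
\]
where $|T|$ is the total number of letters in $T$.}
\medskip

Other combinatorial formulas for type C Schubert and Grothendieck polynomials are due to Ikeda--Naruse \cite{IN}, Kirillov--Naruse \cite{KN} and Tamvakis \cite{Ta1,Ta2}. For $f=0$, the set-valued tableaux above are those of \cite{IN}, with $k'$ and $k$ merged on the main diagonal. Gr\"obner degenerations of symplectic Schubert varieties were studied by Ghorpade--Raghavan \cite{GR} and Escobar--Fink--Rajchgot--Woo \cite{EFRW}. They use symmetric matrices of independent variables, which lead to weights $x_k+x_l$ and not to marked shifted tableaux. The new ingredient here is the factorization of the entries of $S$ and $Z_k$ through the columns $P_j$. It produces exactly the weights of Ivanov and Matsumura.

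Our method is the geometric vertex decomposition of \cite{KMY}. Proposition \ref{propword} is a determinantal counterpart of Knutson's theorem on Bott--Samelson coordinates \cite{Kn1,Kn2}. The interleaving of the two alphabets in \S\ref{secinit} corresponds to the embedding into a larger Lagrangian Grassmannian used by Anderson--Ikeda--Jeon--Kawago \cite{AIJK}. The proof of Theorem B follows the idea of \cite{KW} that transition equations govern the degeneration. We do not treat types B and D, and for non-vexillary $w$ we do not determine the embedded primes of $\init(I_w)$.

The paper is arranged as follows. Section \ref{secpre} collects standard facts. Section \ref{secsteps} studies determinantal ideals that are built one variable at a time. Section \ref{secinit} computes the initial ideal and the $K$-polynomial of $I_{\lambda,f}$. Section \ref{secall} proves Theorem B and completes Theorem A. The appendix contains the algebraic lemma used in Section \ref{secsteps}.

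\section{Preliminary}\label{secpre}

\subsection{Initial ideals}
The grading of $R$ is positive, and $I_{\lambda,f}$ is homogeneous. The \emph{$K$-polynomial} of $R/J$ is its Hilbert series multiplied by $\prod_y(1-[y])$, the product being over all variables. We use the following facts about a homogeneous ideal $J$ (see \cite[Ch.~8]{MS}).

The ideals $J$ and $\init(J)$ have the same codimension, $K$-polynomial and multidegree. If $\init(J)$ is radical or Cohen--Macaulay, then so is $J$. The multidegree is additive in the cycle $[J]$, and for an ideal generated by variables it is the product of their degrees. Finally, $[\init(J)]$ depends only on $[J]$, and does so additively. This last fact is \cite[Lemma 1.7.2]{Fu}, applied to the special fiber of the Gr\"obner family.

A pure simplicial complex is \emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link and deletion are pure and vertex decomposable. This property is preserved by taking cones. Such a complex is shellable \cite{PB}, so its Stanley--Reisner ring is Cohen--Macaulay over every field.

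\subsection{Vexillary signed permutations}\label{secvex}
In \cite{AF1,AF2} a vexillary signed permutation is specified by integers $0<k_1<\dots<k_s$, $p_1\geq\dots\geq p_s>0$ and $q_1\geq\dots\geq q_s>0$ such that
\[
k_{i+1}-k_i\leq (p_i-p_{i+1})+(q_i-q_{i+1}).
\]
A term $(k_i,p_i,q_i)$ for which equality holds is redundant. We can insert redundant terms until $k_i=i$ for all $i$: starting from a given term, lower $k$ by one and raise $p$ or $q$ by one. The inequality ensures that $p$ and $q$ can be kept weakly decreasing. Then $\lambda_i=p_i+q_i-1$ and $f_i=p_i-1$ form an admissible pair, and $\ell(w)=|\lambda|$. Every admissible pair arises in this way.

In \cite{Ma} the flags of the redundant rows are filled in differently, namely minimally. This does not change $\calT(\lambda,f)$. Indeed, row $i$ is redundant when $\lambda_i=\lambda_{i+1}+1$. The last boxes of rows $i$ and $i+1$ then lie in one column, so the bound for row $i+1$ implies the bound for row $i$.

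\section{Determinantal ideals built by elementary steps}\label{secsteps}

\subsection{Definition of configurations and steps}
A \emph{configuration} over a ring consists of a symmetric $t\times t$ matrix $\Sigma$ and a sequence of columns $V_1,V_2,\dots$ of height $t$. Let $J(l,i)$ be the ideal of minors of size $t-i+1$ of $[\Sigma\,|\,V_1\cdots V_l]$. For a strict partition $\kappa$, put
\[
J_\kappa=\sum_i J(\kappa_i-1,i),
\]
where the sum is over the nonzero parts. Laplace expansion gives
\begin{equation}\label{eqincl}
J(l,i)\subset J(l+1,i)\subset J(l,i+1).
\end{equation}

\begin{defn}
Let $y$ be a new variable. For $d\geq1$, the \emph{step} $\sigma_d(y)$ replaces $(V_d,V_{d+1})$ by $(V_{d+1}+yV_d,\ V_d)$. The step $\sigma_0(y)$ replaces $\Sigma$ by
\[
\Sigma'=\begin{pmatrix}\Sigma&V_1\\ V_1^{\mathsf T}&y\end{pmatrix},
\]
replaces $V_1$ by the last unit vector, and appends a zero to every other column.
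\end{defn}

\subsection{One step}
We mark with a prime the ideals of the configuration after a step. Ideals of the old ring are tacitly extended to the new one. A box of $\kappa$ is \emph{removable} if deleting it leaves a shifted diagram. Each diagonal has at most one removable box.

\begin{lem}\label{lemstep}
Apply $\sigma_d(y)$ to a configuration. If $\kappa$ has no removable box on diagonal $d$, then $J'_\kappa=J_\kappa$. Otherwise let $\mu$ be obtained by deleting that box. Then there are elements $A_\alpha,B_\alpha$ of the old ring such that
\[
J_\kappa=J_\mu+\langle A_\alpha\rangle,\qquad J'_\kappa=J_\mu+\langle yA_\alpha+B_\alpha\rangle .
\]
Moreover, for every prime $\mathfrak p$ that contains $J_\mu$ but not $J_\kappa$, there is an element $y_0$ of the residue field of $\mathfrak p$ with $y_0A_\alpha+B_\alpha=0$ for all $\alpha$.
\end{lem}

\begin{proof}
Column operations show that $J'(l,i)=J(l,i)$ for $l\neq d$. For $d=0$ one uses the unit column to clear the last row. So we may assume that $\kappa_i=d+1$ for some $i$. We may also assume that $J_\mu$, when it is defined, is a proper ideal, since otherwise all three ideals are the unit ideal.

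Let $d\geq1$. If $\kappa_{i+1}=d$, then by \eqref{eqincl} the $i$-th summand is redundant in both $J_\kappa$ and $J'_\kappa$, and these ideals are equal. Otherwise the last box of row $i$ is removable. Let $A_\alpha$ run over the minors of size $t-i+1$ of $[\Sigma\,|\,V_1\cdots V_d]$ that use $V_d$. Let $B_\alpha$ be the same minor with $V_{d+1}$ in place of $V_d$. The two formulas follow by linearity in that column.

Now work over the residue field of $\mathfrak p$. The matrix $[\Sigma\,|\,V_1\cdots V_{d-1}]$ has rank at most $t-i$, and some $A_\alpha$ is nonzero. So this rank is exactly $t-i$, and adding $V_d$ raises it by one. On the other hand, $[\Sigma\,|\,V_1\cdots V_{d+1}]$ has rank at most $t-i+1$. This is clear for $i=1$, and for $i>1$ it follows from $\mu_{i-1}-1\geq d+1$. Hence some $V_{d+1}+y_0V_d$ lies in the column span of $[\Sigma\,|\,V_1\cdots V_{d-1}]$, and this $y_0$ works.

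Let $d=0$. Then $\kappa_i=1$ is the last part of $\kappa$, and $J'(0,i)$ is generated by the minors of size $t-i+2$ of $\Sigma'$. Those that omit the last row or the last column occur only for $i>1$. By symmetry they lie in $J(1,i-1)\subset J_\mu$. The others have the form $yA_\alpha+B_\alpha$, where $A_\alpha$ runs over all minors of size $t-i+1$ of $\Sigma$. This gives the two formulas.

Over the residue field of $\mathfrak p$, the matrix $\Sigma$ has rank at least $t-i+1$, while $[\Sigma\,|\,V_1]$ has rank at most $t-i+1$. Thus $V_1=\Sigma\xi$ for some vector $\xi$. For $y_0=\xi^{\mathsf T}\Sigma\xi$, the matrix $\Sigma'$ has the same rank as $\Sigma$, so its minors of size $t-i+2$ vanish.
\end{proof}

\subsection{A sequence of steps}
Fix a strict partition $\lambda$. Start from the configuration with $t=0$ over a field, and apply steps $\sigma_{d_1}(y_1),\dots,\sigma_{d_L}(y_L)$ in this order. Between steps we also allow a column $V_l$ with $l\geq\lambda_1$ to be replaced by zero. This changes no $J_\kappa$ with $\kappa\subset\lambda$. We use the lexicographic order with $y_1<\dots<y_L$.

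A \emph{labelling} of $\kappa$ is a map $\tau$ from its boxes to $\{1,\dots,L\}$ that increases strictly along rows and columns, and such that each box $\square$ lies on diagonal $d_{\tau(\square)}$. Labels increase strictly along each diagonal. So $\tau$ is injective, and its image determines both $\tau$ and $\kappa$.

\begin{prop}\label{propword}
For every $\kappa\subset\lambda$, the final configuration satisfies
\[
\init(J_\kappa)=\bigcap_{\tau}\langle y_{\tau(\square)}:\square\in\kappa\rangle,
\]
where $\tau$ runs over the labellings of $\kappa$. If a labelling exists, then the corresponding simplicial complex is vertex decomposable.
\end{prop}

\begin{proof}
We use induction on $L$. For $L=0$ we have $J_\varnothing=0$ and $J_\kappa=\langle1\rangle$ for $\kappa\neq\varnothing$, as required. Let $L>0$, put $y=y_L$, and let unprimed ideals refer to the configuration before the last step.

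The label $L$ can be used only at a removable box on diagonal $d_L$. If there is no such box, then $J'_\kappa=J_\kappa$, the labellings are unchanged, and the new complex is a cone over the old one.

Otherwise define $\mu$ as in Lemma \ref{lemstep}. By induction, $\init(J_\mu)$ and $\init(J_\kappa)$ are intersections of primes of heights $|\mu|$ and $|\mu|+1$ respectively. So no minimal prime of the first contains the second. Lemmas \ref{lemstep} and \ref{lemapp} now give
\begin{equation}\label{eqgvd}
\init(J'_\kappa)=\init(J_\mu)+y\,\init(J_\kappa)=\big(\init(J_\mu)+\langle y\rangle\big)\cap\init(J_\kappa).
\end{equation}
The two ideals on the right account for the labellings that use $L$ and for those that do not. The new complex is pure. Its deletion at $y$ is the old complex of $\mu$, and its link at $y$ is the old complex of $\kappa$. If $\kappa$ had no labelling before the last step, then the new complex is just the old complex of $\mu$. In either case it is vertex decomposable.
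\end{proof}

\begin{rem}
The sequences $(d_i)$ read from the labellings are the reduced words of a Lagrangian signed permutation. So these complexes are subword complexes, and hence balls or spheres \cite{KM2}. We will not need this.
\end{rem}

\section{The initial ideal of a flagged strict partition}\label{secinit}

\subsection{Tableaux as components}

\begin{thm}\label{thmA}
Let $(\lambda,f)$ be admissible, $m\geq f_1$ and $n\geq\lambda_1$. Over any field,
\[
\init(I_{\lambda,f})=\bigcap_{T\in\calT(\lambda,f)}\langle Y(T)\rangle,
\]
and distinct tableaux give distinct primes, each of height $|\lambda|$. If $N\geq r$, then the corresponding complex is vertex decomposable and $R/I_{\lambda,f}$ is reduced and Cohen--Macaulay. If $N<r$, then $I_{\lambda,f}=R$.
\end{thm}

\begin{proof}
We build the matrices \eqref{eqmatrix} by steps, and then identify labellings with tableaux.

\emph{The $a$-variables.} For $k=1,\dots,N$ in turn, apply
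\[
\sigma_n(a_{k\bar n}),\dots,\sigma_1(a_{k\bar1}),\ \ \sigma_0(a_{k0}),\ \ \sigma_1(a_{k1}),\dots,\sigma_n(a_{kn}),
\]
and then replace $V_{n+1}$ by zero. We claim that after round $k$ the matrix $\Sigma$ is the upper left $k\times k$ block of $S$, that $V_j$ consists of the first $k$ entries of $P_j$ for $j\leq n$, and that the other columns vanish.

Assume this for $k-1$. The first $n$ steps turn $(V_1,\dots,V_n,0)$ into $(\sum_j a_{k\bar j}V_j,V_1,\dots,V_n)$. The step $\sigma_0$ then adds the correct row and column to $\Sigma$, and puts the last unit vector in the first position. The final $n$ steps move this unit vector to position $n+1$, adding $a_{kj}$ times it to the $j$-th column. This proves the claim.

\emph{The $c$-variables.} By admissibility, we can choose integers $1\leq\pi_1<\dots<\pi_{f_1}<\lambda_1$ such that, for each $i$, exactly $f_i$ of them are smaller than $\lambda_i$. For $k=1,\dots,f_1$ in turn, apply
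\[
\sigma_d\big(c_{k,\overline{d-k+1}}\big)\qquad\text{for } d=n+k-1,\ n+k-2,\ \dots,\ \pi_k .
\]
Before round $k$, position $d$ holds $P_{d-k+1}$ for $\pi_k\leq d\leq n+k-1$, and position $n+k$ holds zero. So this round inserts the column $\sum_{j>\pi_k-k}c_{k\bar j}P_j$ at position $\pi_k$. That column differs from $Z_k$ by a combination of the $P_j$ which precede it.

At the end, the first $\lambda_i-1$ columns therefore agree with $P_1,\dots,P_{g_i},Z_1,\dots,Z_{f_i}$ up to invertible column operations. Hence $I_{\lambda,f}=J_\lambda R$. The variables were introduced in increasing order, so Proposition \ref{propword} applies.

\emph{Labellings.} Give the letter $k'$ to the step with variable $a_{k\bar d}$, $d>0$. Give the letter $k$ to the step with variable $a_{kd}$, $d\geq0$, and the letter $k^\circ$ to a step with variable $c_{kj}$. A step is determined by its letter and its diagonal. The letters of the steps increase weakly. Among steps with the same letter, the diagonal increases if the letter is unmarked, and decreases if it is primed or circled.

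Moving right in the diagram raises the diagonal by one, and moving down lowers it by one. So the labellings of $\lambda$ are exactly the fillings that satisfy (1), (2), (4) and the following condition:
\begin{enumerate}
\item[(3$'$)] every entry $k^\circ$ has $k\leq f_1$ and lies on a diagonal $d\geq\pi_k$.
\end{enumerate}
The variable attached to an entry $e$ is $y(e)$.

It remains to compare (3) with (3$'$). Let $k^\circ$ lie in row $i$ on diagonal $d$. If (3$'$) holds, then $\pi_k\leq d<\lambda_i$, so $k\leq f_i$. Conversely, assume (3). The last entry of row $i$ is some $l^\circ$ with $k+(\lambda_i-1-d)\leq l\leq f_i$. Therefore
\[
\pi_k\leq\pi_l-(l-k)\leq(\lambda_i-1)-(\lambda_i-1-d)=d,
\]
which is (3$'$).

This proves the formula for the initial ideal. For $N\geq r$, filling row $i$ with the letter $i$ gives a tableau, and the remaining claims follow from Proposition \ref{propword} and \S\ref{secpre}. For $N<r$, the last summand of $I_{\lambda,f}$ is the unit ideal.
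\end{proof}

\begin{exm}
Let $N=1$, $\lambda=(3)$ and $f=(2)$. Then $I_{\lambda,f}=\langle a_{10},Z_1,Z_2\rangle$, and
\[
\init(I_{\lambda,f})=\langle a_{10},\ a_{11}c_{1\bar1},\ a_{11}c_{2\bar1},\ a_{12}c_{1\bar2}c_{2\bar1}\rangle .
\]
The last generator comes from $c_{1\bar1}Z_2-c_{2\bar1}Z_1$, so the defining minors need not form a Gr\"obner basis. The minimal primes
\[
\langle a_{10},a_{11},a_{12}\rangle,\quad \langle a_{10},a_{11},c_{1\bar2}\rangle,\quad \langle a_{10},a_{11},c_{2\bar1}\rangle,\quad \langle a_{10},c_{1\bar1},c_{2\bar1}\rangle
\]
correspond to the tableaux $1\,1\,1$, \ $1\,1\,1^\circ$, \ $1\,1\,2^\circ$ and $1\,1^\circ2^\circ$.
\end{exm}

\subsection{The $K$-polynomial}

\begin{thm}\label{thmC}
Under the hypotheses of Theorem \ref{thmA}, the $K$-polynomial of $R/I_{\lambda,f}$ is given by both expressions in Theorem C.
\end{thm}

\begin{proof}
We compute with the initial ideal. By \eqref{eqgvd}, a step at a removable box gives
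\[
K'_\kappa=(1-[y])K_\mu+[y]K_\kappa
\]
for the corresponding $K$-polynomials. Any other step gives $K'_\kappa=K_\kappa$.

Unwinding this recursion yields one term for each labelling $\tau$. Step $i$ contributes $1-[y_i]$ if $i$ is a label. It contributes $[y_i]$ if $i$ is not a label and the shape formed by the labels smaller than $i$ has a removable box on diagonal $d_i$. The latter happens exactly when the label of some box can be raised to $i$, and that box is then unique. This gives the first expression.

Next expand each factor $[y]$ as $1-(1-[y])$. We obtain a signed sum over the pairs consisting of a tableau $T$ and a subset of $\Up(T)$. Adding the subset to $T$ gives a set-valued tableau: in any choice of letters, the label chosen in a box is smaller than the labels of $T$ to its right and below it, and hence smaller than the labels chosen there. Conversely, every set-valued tableau arises once in this way, with $T$ its tableau of minima. This gives the second expression.
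\end{proof}

\section{Arbitrary signed permutations}\label{secall}

In this section the field is $\CC$.

\subsection{Double Schubert polynomials and transition chains}
Let $W_n$ be the group of signed permutations of rank $n$. A \emph{descent} of $w$ is a position $r\geq1$ with $w(r)>w(r+1)$. If $w$ has no descent, we call it \emph{Lagrangian}, and we let $\lambda(w)$ consist of the absolute values of its negative entries. In this case $\frakC_w$ is Ivanov's factorial $Q$-function \cite[\S6]{IMN}, and by \cite{Iv}
\begin{equation}\label{eqIv}
\frakC_w=\sum_{T\in\calT(\lambda(w),0)}\ \prod_{e\in T}\deg y(e).
\end{equation}

Multiplication on the right by $t_{ir}$ exchanges the entries in positions $i$ and $r$. For $i\neq r$, multiplication by $\bar t_{ir}$ exchanges them and changes both signs, and $\bar t_{rr}$ changes the sign in position $r$.

Suppose that $w$ has a descent, and let $r$ be the last one. Let $s>r$ be maximal with $w(s)<w(r)$. Put
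\[
v=wt_{rs},\qquad j=v(r),\qquad y_w=c_{rj}.
\]
Then $\ell(v)=\ell(w)-1$, and $v$ has no descent after $r$. Let $\calB(w)$ be the set of elements of length $\ell(w)$ that have the form $vt_{ir}$ with $i<r$, or $v\bar t_{ir}$ with $i\geq1$. The length condition forces $u(r)<j$ for $u\in\calB(w)$. The transition equation of Billey \cite{Bi}, in the double form of \cite[\S6]{IMN}, is
\begin{equation}\label{eqtr}
\frakC_w=(\deg y_w)\,\frakC_v+\sum_{u\in\calB(w)}\frakC_u .
\end{equation}
As in \cite{Ma}, our $b$ is the $-t$ of \cite{IMN}.

\begin{defn}\label{defchain}
A \emph{transition chain} $\gamma$ of $w$ starts at $w$ and stops on reaching a Lagrangian element, whose partition we denote by $\lambda(\gamma)$. At any other element $w'$ it either moves to a member of $\calB(w')$, or moves to the element $v$ attached to $w'$ and records the variable $y_{w'}$. The set of recorded variables is $Y(\gamma)$.
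\end{defn}

\subsection{The varieties}
Fix $\ell\geq0$, and assume that $n\geq N+m+\ell$. Let $W$ be the set of signed permutations of length at most $\ell$ with no descent after $m$. We have $W\subset W_{m+\ell}\subset W_n$. Indeed, each connected component of the set of simple reflections occurring in $w\in W$ contains a right descent, and so contains some $s_i$ with $i\leq m$.

Put $M=n+N$. Let $H=\CC^{2M}$ have coordinates $h_j$ for $0<|j|\leq M$. We name them
\[
\eta_j=h_j,\quad \eta_j^*=h_{\bar j}\quad(1\leq j\leq n),\qquad \xi_i=h_{\overline{n+i}},\quad \xi_i^*=h_{n+i}\quad(1\leq i\leq N).
\]
Give $H$ the symplectic form $\sum d\xi_i\wedge d\xi_i^*+\sum d\eta_j\wedge d\eta_j^*$. Let $F_j$ be the subspace on which $h_l=0$ for all $l>j$, and let $B$ be the Borel subgroup fixing this flag.

Let $\Fl_m$ be the variety of flags $E_1\supset\dots\supset E_{m+1}$ in which $E_1$ is Lagrangian and each inclusion has codimension one. Its $B$-orbits are indexed by the $w\in W_M$ with no descent after $m$, through the conditions
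\[
\dim(E_k\cap F_j)=\#\{i:k\leq i\leq M,\ w(i)\leq j\}.
\]
The closure $\Omega_w$ of the orbit is normal and has codimension $\ell(w)$. It is pulled back from $\Fl_r$ exactly when $w$ has no descent after $r$.

Let $\bbA=\operatorname{Spec}R$ and $P=[P_1\cdots P_n]$. To a point of $\bbA$ we attach the Lagrangian subspace and the linear forms
\[
E_1=\{\xi^*=S\xi+P\eta,\ \ \eta^*=P^{\mathsf T}\xi\},\qquad \phi_k=\sum_{0<|j|\leq n}c_{kj}h_j,
\]
and we put $E_{k+1}=E_k\cap\ker\phi_k$. In the coordinates $(\xi,\eta)$ on $E_1$ we have
\begin{equation}\label{eqphi}
\phi_k=Z_k^{\mathsf T}\xi+\sum_{j>0}c_{kj}\eta_j .
\end{equation}
Let $U\subset\bbA$ be the open set where $P$ has rank $N$ and the $\phi_k$ are independent on $E_1$. We obtain a morphism $\psi\colon U\to\Fl_m$. It is equivariant for the torus of the grading, if $\xi_i^*$ and $\eta_j^*$ are given degrees $x_i$ and $b_j$, and $\xi_i$ and $\eta_j$ the opposite degrees.

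\begin{defn}
For $w\in W$, let $\calX_w$ be the closure of $\psi^{-1}(\Omega_w)$ in $\bbA$, and let $I_w$ be its ideal.
\end{defn}

\begin{lem}\label{lemsmooth}
The complement of $U$ has codimension greater than $\ell$. For $w\in W$, the scheme $\psi^{-1}(\Omega_w)$ is either empty or a normal irreducible variety of codimension $\ell(w)$.
\end{lem}

\begin{proof}
The locus where $P$ has smaller rank has codimension $n-N+1>\ell$. Fix $P$ of rank $N$. Then $S$ and the forms \eqref{eqphi} depend linearly and surjectively on the remaining variables. In particular the forms are dependent only in codimension $M-m+1>\ell$.

The additive group $\Sym_n$ of symmetric $n\times n$ matrices embeds in $B$, with $A$ acting by $\eta^*\mapsto\eta^*+A\eta$. Consider
\[
\Psi\colon\Sym_n\times U\to\Fl_m,\qquad (A,p)\mapsto A\cdot\psi(p).
\]
The Lagrangian of this flag is the graph of $\left(\begin{smallmatrix}S&P\\P^{\mathsf T}&A\end{smallmatrix}\right)$. By the surjectivity just noted, $\Psi$ is the composite of an affine space bundle and the map that sends independent forms to their flag of kernels. So $\Psi$ is smooth with irreducible fibers. The lemma follows, since $\Psi^{-1}(\Omega_w)=\Sym_n\times\psi^{-1}(\Omega_w)$.
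\end{proof}

\begin{lem}\label{lemvex}
If $w\in W$ is vexillary and is given by an admissible pair $(\lambda,f)$ with $f_1\leq m$, then $I_w=I_{\lambda,f}$.
\end{lem}

\begin{proof}
By \cite{AF1,AF2}, the variety $\Omega_w$ is defined by the conditions $\dim(E_{f_i+1}\cap F_{\overline{g_i+1}})\geq i$. At $\psi(p)$ this intersection is given by $\eta=0$ together with $S\xi=0$, $P_j^{\mathsf T}\xi=0$ for $j\leq g_i$, and $Z_k^{\mathsf T}\xi=0$ for $k\leq f_i$. It is thus the left kernel of \eqref{eqmatrix}. So $I_w$ and $I_{\lambda,f}$ have the same zeros on $U$.

By Theorem \ref{thmA}, the ideal $I_{\lambda,f}$ is radical and all of its components have codimension $|\lambda|\leq\ell$. None of them lies in the complement of $U$, so the two ideals are equal.
\end{proof}

We say that a subvariety of $\bbA$ \emph{does not involve} a variable if it is invariant under translation of that variable.

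\begin{lem}\label{lemindep}
Let $u\in W$ have no descent after $r$, where $1\leq r\leq m$. Then $\calX_u$ does not involve $c_{kl}$ for $k>r$. It does not involve $c_{rl}$ if $l>u(i)$ for every $i>r$ with $u(i)<u(r)$.
\end{lem}

\begin{proof}
The first claim holds because $\Omega_u$ is pulled back from $\Fl_r$. At a general point of $\calX_u$, the position of $E_1,\dots,E_r$ does not depend on $\phi_r$. Apart from open conditions, the only condition on $\phi_r$ is that it vanish on $E_r\cap F_{j}$ for all $j<u(r)$. The hypothesis says that $h_l$ vanishes on these spaces. So a general translate of the point along $c_{rl}$ remains in $\calX_u$, and hence every translate does.
\end{proof}

\subsection{Degeneration by transition}

\begin{prop}\label{proptr}
Let $w\in W$ have last descent $r$, and let $v$, $j$ and $y=y_w$ be as above. Then $v$ and the elements of $\calB(w)$ lie in $W$ and have no descent after $r$. Their varieties involve neither $y$ nor any larger variable, and
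\[
[\init(I_w)]=[\init(I_v)+\langle y\rangle]+\sum_{u\in\calB(w)}[\init(I_u)] .
\]
\end{prop}

\begin{proof}
On the open orbit of $\Omega_v$ there is a vector $\epsilon\in E_r\cap F_j$ with $h_j(\epsilon)=1$. Since $j=v(r)$, it does not lie in $E_{r+1}$, and it is unique modulo $E_{r+1}$. So $\epsilon$ defines a rational section of the line bundle $E_r/E_{r+1}$ on $\Omega_v$, and this section is an eigenvector for $B$.

Chevalley's formula \cite{Ch} gives the divisor of such a section on the complete flag variety. It is
\[
\sum_{s'>r}\Omega_{vt_{rs'}}-\sum_{i<r}\Omega_{vt_{ir}}-\sum_{i\geq1}\Omega_{v\bar t_{ir}},
\]
where only terms of length $\ell(v)+1$ are kept. As $v$ increases after position $r$, the first sum has the single term $\Omega_w$. The section is defined on $\Fl_r$, so its divisor is pulled back from $\Fl_r$. Applying this in any large rank shows that no $u\in\calB(w)$ has a descent after $r$. Hence $\calB(w)\subset W$, and in our rank
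\begin{equation}\label{eqdiv}
\operatorname{div}(\epsilon)=\Omega_w-\sum_{u\in\calB(w)}\Omega_u .
\end{equation}

We have $v(r)=j$, and $u(r)<j$ for $u\in\calB(w)$. Also $j$ is the largest entry of $w$ that follows position $r$ and is smaller than $w(r)$. By Lemma \ref{lemindep}, the variety $\calX_w$ involves no variable larger than $y$, while $\calX_v$ and the $\calX_u$ do not involve $y$ either.

If $\calX_v$ is empty, then so are all the others, and there is nothing to prove. Otherwise write $\calX_v=\calY\times\bbA^1$, with $y$ the coordinate on $\bbA^1$. By Lemma \ref{lemsmooth}, the open set $\calX_v\cap U$ is normal, and its complement in $\calX_v$ has codimension at least two. So $\calY$ is regular in codimension one.

On $U$, the form $\phi_r$ trivializes $E_r/E_{r+1}$. Put $\theta=\phi_r(\epsilon)$. Pulling \eqref{eqdiv} back along the smooth map $\Psi$, we find that the rational function $\theta$ on $\calX_v$ has divisor
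\[
\calX_w-\sum_{u\in\calB(w)}\calX_u .
\]
The space $E_r$ does not depend on $y$, so $\epsilon$ can be chosen rationally on $\calY$. Since $h_j(\epsilon)=1$, we get $\theta=y+\rho$ with $\rho$ a rational function on $\calY$. Thus $\calX_w$ is the closure of the graph $y=-\rho$. The poles of $\rho$ are simple, and they lie along those divisors $D\subset\calY$ for which $D\times\bbA^1$ is one of the $\calX_u$.

Let $I_w^{\rm top}$ be the ideal generated by the terms of highest $y$-degree of the elements of $I_w$. Since $\calX_w$ involves no variable larger than $y$, we have $\init(I_w)=\init(I_w^{\rm top})$. The ideal $I_w^{\rm top}$ contains $I_v$ and is homogeneous in $y$. So each of its components of codimension $\ell(w)$ is either $\calY\times\{0\}$ or $D\times\bbA^1$ for a prime divisor $D\subset\calY$.

Let $\mathcal O$ be the discrete valuation ring of $D$, with uniformizer $\varpi$, and let $e\geq0$ be the order of the pole of $\rho$ along $D$. In $\mathcal O[y]$, the ideal of $\calX_w$ is generated by the primitive polynomial $\varpi^e(y+\rho)$. Forming top terms commutes with this localization, so $I_w^{\rm top}$ becomes $\langle\varpi^ey\rangle$. Hence $D\times\bbA^1$ has multiplicity $e$, and $\calY\times\{0\}$ has multiplicity one. We conclude that
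\[
[I_w^{\rm top}]=[I_v+\langle y\rangle]+\sum_{u\in\calB(w)}[I_u].
\]
The proposition follows, because passing to initial ideals is additive on cycles.
\end{proof}

\begin{thm}\label{thmB}
For $w\in W$, the multidegree of $\calX_w$ is $\frakC_w(x;z|b)$, and
\[
[\init(I_w)]=\sum_{\gamma}\ \sum_{T\in\calT(\lambda(\gamma),0)}\big[\langle Y(\gamma)\cup Y(T)\rangle\big],
\]
where $\gamma$ runs over the transition chains of $w$.
\end{thm}

\begin{proof}
Let $u$ be $v$ or an element of $\calB(w)$. Then $u$ has no descent after $r$, and $u(r)\leq j$. So either $u$ is Lagrangian or $y_u<y_w$. Transition chains are therefore finite, and we may use induction on $y_w$.

For Lagrangian $w$, the formula for the cycle follows from Lemma \ref{lemvex} and Theorem \ref{thmA}. The multidegree is then $\frakC_w$ by \eqref{eqIv}. For other $w$, the formula for the cycle follows from Proposition \ref{proptr}. The same proposition shows that the multidegrees satisfy the recursion \eqref{eqtr}, so they are the $\frakC_w$.
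\end{proof}

\begin{cor}\label{corA}
Let $w$ be vexillary, given by the admissible pair $(\lambda,f)$ with $\lambda$ of length at most $N$. Let $m\geq f_1$ and $n\geq N+m+\ell(w)$. Then $I_{\lambda,f}$ is prime and has multidegree $\frakC_w(x;z|b)$. In particular, \eqref{eqMa} holds.
\end{cor}

\begin{proof}
Since $\Omega_w$ is defined by conditions on $E_1,\dots,E_{f_1+1}$, the element $w$ has no descent after $m$. The ideal $I_{\lambda,f}$ is proper by Theorem \ref{thmA}. Now apply Lemmas \ref{lemsmooth} and \ref{lemvex} and Theorem \ref{thmB}. Computing the multidegree from the initial ideal gives \eqref{eqMa}.
\end{proof}

The type C Stanley function of $w$ is $\frakC_w(x;0|0)$, taken in infinitely many variables $x$.

\begin{cor}\label{cormult}
Let $w\in W$, let $|\lambda|=\ell(w)$, and let $T\in\calT(\lambda,0)$. The multiplicity of $\init(I_w)$ along $\langle Y(T)\rangle$ is the coefficient of $Q_\lambda(x)$ in the type C Stanley function of $w$.
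\end{cor}

\begin{proof}
The set $Y(T)$ determines $T$ and its shape. By Theorem \ref{thmB}, the multiplicity is the number of chains with $Y(\gamma)=\varnothing$ and $\lambda(\gamma)=\lambda$. Iterating \eqref{eqtr} at $z=b=0$ shows that this number is also the coefficient of $Q_\lambda(x)$.
\end{proof}

\begin{exm}
Let $w=\bar1\,3\,2$. Then $\calB(w)=\{2\,\bar1,\ \bar2\,1\}$ and $\calB(2\,\bar1)=\{\bar2\,1\}$. Two chains reach $\lambda=(2)$ without recording a variable. So $\init(I_w)$ has multiplicity two along $\langle a_{10},a_{11}\rangle$, and the reducedness in Theorem A does not extend to all signed permutations.
\end{exm}

\section{Appendix: Adjoining one variable}

The following lemma is a form of geometric vertex decomposition \cite{KMY}. Closely related criteria appear in \cite{KR}. Let $R_0$ be a polynomial ring over a field, with a monomial order. Extend the order to $R_0[y]$ by comparing degrees in $y$ first.

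\begin{lem}\label{lemapp}
Let $L$ be an ideal of $R_0$, and let $A_\alpha,B_\alpha\in R_0$ be finitely many elements. Put
\[
C=L+\langle A_\alpha\rangle\subset R_0,\qquad I=LR_0[y]+\langle yA_\alpha+B_\alpha\rangle\subset R_0[y].
\]
Assume the following.
\begin{enumerate}
\item[(a)] The ideal $\init(L)$ is radical, and none of its minimal primes contains $\init(C)$.
\item[(b)] For each prime $\mathfrak p\supset L$ that does not contain $C$, there is an element $y_0$ of its residue field with $y_0A_\alpha+B_\alpha=0$ for all $\alpha$.
\end{enumerate}
Then $\init(I)$ is generated by $\init(L)$ and $y\,\init(C)$.
\end{lem}

\begin{proof}
By (a), the ideal $L$ is radical. We first show that $(L:C)=L$. Suppose that $GC\subset L$ with $G\notin L$. After reducing $G$ modulo $L$, we may assume that $\init(G)\notin\init(L)$. Some minimal prime of $\init(L)$ does not contain $\init(G)$. It contains $\init(G)\init(C)$, and hence $\init(C)$, which contradicts (a).

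So no minimal prime of $L$ contains $C$. Applying (b) at each of these primes, we obtain for all $G_\alpha\in R_0$ that
\begin{equation}\label{eqsyz}
\sum G_\alpha A_\alpha\in L\quad\Longrightarrow\quad\sum G_\alpha B_\alpha\in L .
\end{equation}

Clearly $\init(L)\subset\init(I)$. If $G\in C$ is nonzero and $G\equiv\sum G_\alpha A_\alpha$ modulo $L$, then $yG+\sum G_\alpha B_\alpha\in I$. Hence $y\,\init(C)\subset\init(I)$.

Conversely, let $F\in I$ be nonzero, of degree $e$ in $y$ and with leading coefficient $F_e\in R_0$. If $F\in LR_0[y]$, then $\init(F)$ is a multiple of a monomial in $\init(L)$. Otherwise write
\[
F\equiv\sum G_\alpha(y)\,(yA_\alpha+B_\alpha)\pmod{LR_0[y]}
\]
with $t=\max_\alpha\deg_yG_\alpha$ as small as possible. Let $G_{\alpha,t}$ be the coefficient of $y^t$ in $G_\alpha$.

If $t\geq e$, then the coefficient of $y^{t+1}$ gives $\sum G_{\alpha,t}A_\alpha\in L$. By \eqref{eqsyz} we could then drop all the terms $G_{\alpha,t}y^t$, contrary to the choice of $t$. So $e\geq t+1\geq1$. Comparing the coefficients of $y^e$ now shows that $F_e\in C$. Therefore $\init(F)=y^e\init(F_e)$ is a multiple of a monomial in $y\,\init(C)$.
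\end{proof}

\begin{thebibliography}{99}
\bibitem{AF1} D. Anderson and W. Fulton, \emph{Degeneracy loci, Pfaffians, and vexillary signed permutations in types B, C, and D}, arXiv:1210.2066.
\bibitem{AF2} D. Anderson and W. Fulton, \emph{Vexillary signed permutations revisited}, Algebr. Comb. 3 (2020).
\bibitem{AIJK} D. Anderson, T. Ikeda, M. Jeon and R. Kawago, \emph{The multiplicity of a singularity in a vexillary Schubert variety}, Adv. Math. 435 (2023).
\bibitem{Bi} S. Billey, \emph{Transition equations for isotropic flag manifolds}, Discrete Math. 193 (1998).
\bibitem{BH} S. Billey and M. Haiman, \emph{Schubert polynomials for the classical groups}, J. Amer. Math. Soc. 8 (1995).
\bibitem{Ch} C. Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. 56, Part 1 (1994).
\bibitem{EFRW} L. Escobar, A. Fink, J. Rajchgot and A. Woo, \emph{Gr\"obner bases, symmetric matrices, and type C Kazhdan--Lusztig varieties}, J. Lond. Math. Soc. 109 (2024).
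\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GR} S. Ghorpade and K. N. Raghavan, \emph{Hilbert functions of points on Schubert varieties in the symplectic Grassmannian}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{HPW} Z. Hamaker, O. Pechenik and A. Weigandt, \emph{Gr\"obner geometry of Schubert polynomials through ice}, Adv. Math. 398 (2022).
\bibitem{IMN} T. Ikeda, L. Mihalcea and H. Naruse, \emph{Double Schubert polynomials for the classical groups}, Adv. Math. 226 (2011).
\bibitem{IN} T. Ikeda and H. Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions}, Adv. Math. 243 (2013).
\bibitem{Iv} V. N. Ivanov, \emph{Interpolation analogues of Schur $Q$-functions}, Zap. Nauchn. Sem. POMI 307 (2004).
\bibitem{KN} A. N. Kirillov and H. Naruse, \emph{Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras}, Tokyo J. Math. 39 (2017).
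\bibitem{KR} P. Klein and J. Rajchgot, \emph{Geometric vertex decomposition and liaison}, Forum Math. Sigma 9 (2021).
\bibitem{KW} P. Klein and A. Weigandt, \emph{Bumpless pipe dreams encode Gr\"obner geometry of Schubert polynomials}, arXiv:2108.08370.
\bibitem{Kn1} A. Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups 13 (2008).
\bibitem{Kn2} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.
\bibitem{KM1} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).
\bibitem{KM2} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).
\bibitem{KMY} A. Knutson, E. Miller and A. Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. 630 (2009).
\bibitem{Ma} T. Matsumura, \emph{A tableau formula for vexillary Schubert polynomials in type C}, arXiv:1908.11531.
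\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.
\bibitem{PB} J. S. Provan and L. J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. 5 (1980).
\bibitem{Ta1} H. Tamvakis, \emph{Tableau formulas for skew Schubert polynomials}, arXiv:2008.07034.
\bibitem{Ta2} H. Tamvakis, \emph{Tableau formulas for skew Grothendieck polynomials}, arXiv:2207.02905.
\end{thebibliography}
\end{document}
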